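\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bip}{\operatorname{Bip}}
\newcommand{\Per}{\mathsf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\arc}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The lattices of linear orders and of bipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear orders on a chain $E$, compared by inclusion of their
inversion sets, form a lattice $\Per(E)$. For finite $E$ this is the
weak order on a symmetric group. We prove that every lattice embeds
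into some $\Per(E)$, and that $\Per(E)$ contains all countable lattices
if and only if $E$ contains the rationals. Moreover, we show that
$\Per(E)$ satisfies a nontrivial lattice identity if and only if, for
some $n$, the chain $E$ contains neither the ordinal $\omega^n$ nor its
reverse. The bipartition lattices of Hetyei and Krattenthaler are
sublattices of $\Per(\Q)$. We find an identity in six variables which
holds in all of them and fails in a finite partition lattice. This
answers two questions of Santocanale and Wehrung. We also prove that it
is decidable whether a finite lattice embeds into a finite bipartition
lattice. Our main tools are a recursive construction of chains and a
lattice polynomial which closes gaps.
\end{abstract}

\maketitle

\section{Introduction}

Lattices of {\it partitions} occupy a special place among the lattices
of combinatorics, because they contain all others. Whitman
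\cite{Whitman46} proved that every lattice embeds into the lattice of
partitions of some set. Pudl\'ak and T\r{u}ma \cite{PT} proved that
every finite lattice embeds into the lattice $\Pi_n$ of partitions of
$[n]=\{1,2,\dots,n\}$, for some $n$. In between, Sachs \cite{Sachs} had
shown that the lattices $\Pi_n$ have no nontrivial identity in common.

A second classical lattice of transitive relations is the {\it weak
order}. Fix a chain $E$, and compare two linear orders on $E$ by
inclusion of their inversion sets. The result is a lattice $\Per(E)$,
also called the {\it permutohedron} on $E$. For finite $E$ it goes back
to Guilbaud and Rosenstiehl \cite{GR}, while $\Per(\mathbb Z)$ appears
in the study of affine symmetric groups (cf.\ \cite{Barkley}). Finite
permutohedra are much more constrained than partition lattices.
Santocanale and Wehrung \cite{SW18} proved that they satisfy a common
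nontrivial identity, and that their equational theory is decidable.
They also proved that all nontrivial identities are lost in the larger
family of extended permutohedra of arbitrary, possibly infinite, posets.

{\it Bipartitional relations} ({\it bipartitions}) come from the work
of Foata and Zeilberger \cite{FZ} on major indices. By a theorem of Han
\cite{Han}, they are the transitive relations with transitive
complement. Hetyei and Krattenthaler \cite{HK} discovered that the
bipartitions of a finite set $X$ form a lattice $\Bip(X)$, determined
its M\"obius function, and compared its richness with that of the
partition lattice. Santocanale and Wehrung \cite{SW14} then asked
whether every finite ortholattice embeds into some $\Bip([n])$, and
whether the lattices $\Bip([n])$ satisfy a nontrivial identity.

We determine how far the comparison with partitions goes, for both
families. Our main result is the analogue of Whitman's theorem for the
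weak order: {\it every lattice embeds into some $\Per(E)$, and every
countable lattice embeds into $\Per(\Q)$} (see Theorem~\ref{T_univ} and
Corollary~\ref{C_univ}). The chains that may replace $\Q$ here are
exactly those containing $\Q$ (see Theorem~\ref{T_dich}). Identities
disappear much earlier: {\it $\Per(E)$ satisfies a nontrivial identity
if and only if, for some $n$, the chain $E$ contains neither $\omega^n$
nor its reverse} (see Theorem~\ref{T_class}). This gives the exact
range of chains to which the existence of an identity extends from the
finite case. In particular, the single lattice $\Per(\omega^\omega)$
generates the variety of all lattices.

Although every $\Bip([n])$ is a sublattice of $\Per(\Q)$ (cf.\
Example~\ref{E_dense}), the outcome for bipartitions is the opposite
one. {\it All bipartition lattices, finite or not, satisfy an explicit
identity which fails in $\Pi_8$} (see Theorem~\ref{T_id} and
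Corollary~\ref{C_id}). This answers both questions quoted above.
Furthermore, {\it it is decidable whether a finite system of lattice
equations and inequations can be solved in some $\Bip([n])$} (see
Theorem~\ref{T_dec}). Hence both the finite sublattices and the
identities of these lattices can be recognized by an algorithm.

The idea of building a representation by adding a path for each
inequality $a\le b\vee c$ goes back to Whitman and J\'onsson
\cite{Whitman46,Jonsson53}. Inside a chain, such paths cannot run side
by side, and the difficulty is to keep them from interfering. We
overcome it by placing infinitely many of them one after the other. The
use of monadic second-order logic in our decision procedure was
suggested by \cite{SW18}. The finite case of Theorem~\ref{T_class} is
quoted from the same paper.

Here is the plan of the article. Section~\ref{sec:def} collects
definitions and known results. Sections~\ref{sec:id} and \ref{sec:dec}
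treat bipartitions: the first contains the identity, the second the
decision procedure. In Section~\ref{sec:glue} we introduce two ways of
gluing chains, which we iterate in Section~\ref{sec:univ} to obtain the
embedding theorem. Section~\ref{sec:shuffle} transfers identities from
finite permutohedra to shuffles of infinite chains. Finally,
Section~\ref{sec:class} contains the classification of the chains whose
permutohedron satisfies an identity.

\section{Definitions and elementary properties}
\label{sec:def}

In this section we define the two families of lattices, state the
results that we need about them, and introduce a polynomial which will
be used in Sections~\ref{sec:id} and \ref{sec:shuffle}.

For a chain $E$, let $\Delta(E)=\{(i,j)\in E\times E: i<j\}$. We write
$E+F$ for the chain in which $E$ is followed by $F$. A {\em path} from
$i$ to $j$ is a sequence $i=z_0,z_1,\dots,z_r=j$ with $r\ge1$, and the
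pairs $(z_{n},z_{n+1})$ are its {\em steps}.

\begin{definition}
Let $X$ be a set and $E$ a chain. We denote by $\Bip(X)$ the set of all
$U\subseteq X\times X$ such that $U$ and $(X\times X)\setminus U$ are
transitive. We denote by $\Per(E)$ the set of all
$w\subseteq\Delta(E)$ such that $w$ and $\Delta(E)\setminus w$ are
transitive. Both sets are ordered by inclusion.
\end{definition}

Each $w\in\Per(E)$ is the inversion set
$\{(i,j)\in\Delta(E):j\prec_w i\}$ of a unique linear order $\prec_w$
on $E$, and every linear order arises in this way. The next result is
due to \cite{GR} and \cite[Prop.~4.2]{HK} in the finite case. For the
general case see \cite[Lemma~3.1 and Th.~4.3]{SW14}. We shall use it
without further mention.

\begin{proposition}
The posets $\Bip(X)$ and $\Per(E)$ are complete lattices. The join of a
family is the transitive closure of its union. The complement of its
meet is the transitive closure of the union of the complements.
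\end{proposition}

We also recall Han's description \cite{Han} of a bipartition $U$ (cf.\
\cite[Sec.~2]{HK}). Call $e,f\in X$ equivalent if $U$ contains both or
none of $(e,f)$ and $(f,e)$. This is an equivalence relation, and its
classes are the {\em blocks} of $U$. They are linearly ordered in such
a way that, for $e$ and $f$ in different blocks, $(e,f)\in U$ if and
only if the block of $e$ comes first. For a block $I$, the set
$I\times I$ is either contained in $U$ or disjoint from $U$.
Accordingly, $I$ is called {\em underlined} or {\em nonunderlined}.
These assertions involve finitely many points at a time, so they hold
for infinite $X$ as well.

\begin{lemma}
\label{L_sub}
Let $F$ be a subset of a chain $E$.
\begin{itemize}
\item[(i)] If $F$ is convex, then restriction is a lattice homomorphism
from $\Per(E)$ to $\Per(F)$.
\item[(ii)] The lattice $\Per(F)$ is isomorphic to an interval of
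$\Per(E)$.
\item[(iii)] The permutohedra on $E$ and on its reverse are isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
Restriction to a convex set commutes with unions, complements and
transitive closure, whence (i). For (ii), extend each linear order on
$F$ by appending $E\setminus F$ in its given order. This sends $w$ to
$w\cup Z$, where $Z=\{(i,j)\in\Delta(E):i\notin F,\ j\in F\}$, and the
image is the interval $[Z,\Delta(F)\cup Z]$. For (iii), replace each
pair $(i,j)$ by $(j,i)$.
\end{proof}

\begin{example}
\label{E_dense}
Let $\chi:\Q\to[n]$ be a map all of whose fibres are dense. Send
$U\in\Bip([n])$ to $\{(i,j)\in\Delta(\Q):(\chi(i),\chi(j))\in U\}$.
This operation is injective and commutes with unions, complements and,
by density, transitive closure. Thus $\Bip([n])$ embeds into
$\Per(\Q)$.
\end{example}

We write lattice {\em identities} as inequalities $\sigma\le\tau$
between terms. An identity is {\em nontrivial} if it fails in some
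lattice. We shall need the following two results.

\begin{theorem}[Sachs \cite{Sachs}]
\label{T_Sachs}
Every nontrivial identity fails in some $\Pi_n$.
\end{theorem}

\begin{theorem}[Santocanale--Wehrung \cite{SW18}]
\label{T_SW}
There is a nontrivial identity which holds in $\Per(F)$ for all finite
chains $F$.
\end{theorem}

Given elements $b,p,q$ of a lattice with $b\le p\vee q$, we put
\begin{equation}
\label{E_h}
h(x)=\bigl(b\wedge(x\vee p)\bigr)\vee\bigl(b\wedge(x\vee q)\bigr).
\end{equation}
For $x\le b$ we have $x\le h(x)\le b$. In partition lattices, $h$ need
not enlarge anything.

\begin{example}
\label{E_part}
Consider partitions of $\{1,\dots,n,1',\dots,n'\}$. Let $p$ have the
blocks $\{i,i'\}$. Let $b$ consist of $\{1,\dots,n\}$ and singletons,
and let $q$ consist of $\{1',\dots,n'\}$ and singletons. Then
$b\le p\vee q$, the partitions $x\le b$ form a copy of $\Pi_n$, and
$h(x)=x$ for all of them.
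\end{example}

\section{An identity for the lattices of bipartitions}
\label{sec:id}

The aim of this section is Theorem~\ref{T_id}. The key to it is
Lemma~\ref{L_hull}, which says that in $\Bip(X)$ the polynomial $h$
closes certain gaps, whatever the choice of $p$ and $q$.

\begin{definition}
A set $A\subseteq X$ is a {\em cut} of $u\in\Bip(X)$ if
$A\times(X\setminus A)\subseteq u$.
\end{definition}

\begin{lemma}
\label{L_cut}
Let $u,v\in\Bip(X)$.
\begin{itemize}
\item[(i)] The cuts of $u\wedge v$ are the common cuts of $u$ and $v$.
\item[(ii)] Arbitrary unions and intersections of cuts of $u$ are cuts
of $u$.
\item[(iii)] If $(e,f)\in u$ and $e\ne f$, then some cut of $u$
contains $e$ but not $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) holds because $A\times(X\setminus A)$ is a bipartition, and
(ii) is clear. For (iii), take $\{e\}\cup\{g:(e,g)\notin u\}$. This is
a cut since the complement of $u$ is transitive.
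\end{proof}

Let $I$ be an underlined block of $b\in\Bip(X)$, let $S$ be the union
of the earlier blocks, and put $T=S\cup I$. We call
$[S,T]=\{A:S\subseteq A\subseteq T\}$ a {\em box} of $b$. All its
members are cuts of $b$. Conversely, a cut of $b$ which contains some
but not all elements of $I$ belongs to $[S,T]$.

\begin{lemma}
\label{L_box}
Let $b=u_1\vee\dots\vee u_r$ in $\Bip(X)$, and assume that all blocks
of $b$ have at least two elements.
\begin{itemize}
\item[(i)] A cut of $b$ which lies in no box is a cut of some $u_k$.
\item[(ii)] The cuts of $u_1,\dots,u_r$ lying in a box $[S,T]$ of $b$
have, taken together, union $T$ and intersection $S$.
\item[(iii)] If a box of $b$ contains no cut of $u_1$, then all its
members are cuts of $u_2\vee\dots\vee u_r$.
\end{itemize}
\end{lemma}

\begin{proof}
All paths in this proof have their steps in $u_1\cup\dots\cup u_r$.

(i) Let $A$ be such a cut. It splits no block of $b$, so it is a union
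of blocks which precede all other blocks. Assume that, for each $k$,
there are $e_k\in A$ and $f_k\notin A$ with $(e_k,f_k)\notin u_k$. If
$A$ has a last block, then this block is nonunderlined. Whether it has
one or not, we can therefore find $e\in A$ with $(e,e_k)\notin b$ for
all $k$. Similarly, there is $f\notin A$ with $(f_k,f)\notin b$ for all
$k$.

For $g\in A\cup\{f\}$, none of $(e,e_k)$, $(e_k,f_k)$, $(f_k,g)$ lies
in $u_k$, so $(e,g)\notin u_k$. In the same way, $(g,f)\notin u_k$ for
$g\notin A$. Thus a path starting at $e$ first moves to a point outside
$A\cup\{f\}$, then stays outside $A$, and never reaches $f$. This
contradicts $(e,f)\in b$.

(ii) Let $e$ and $f$ be distinct elements of $I=T\setminus S$, and take
a shortest path from $e$ to $f$. It stays in $I$. If its step $(g,g')$
lies in $u_k$, then some cut of $u_k$ contains $g$ but not $g'$. This
is a cut of $b$ which splits $I$, so it lies in $[S,T]$. The first step
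gives such a cut containing $e$, and the last step gives one omitting
$f$. The assertion follows, as $e$ and $f$ were arbitrary.

(iii) In this case no step of the paths just considered lies in $u_1$.
Hence $w=u_2\vee\dots\vee u_r$ contains $I\times I$. For $g\in S$ and
$e\in I$ we have $(e,g)\notin w$ and $(e,e)\in w$, so $(g,e)\in w$.
Likewise $(e,g')\in w$ for $g'\notin T$. Consequently
$T\times(X\setminus S)\subseteq w$.
\end{proof}

\begin{lemma}
\label{L_hull}
Let $w\le b\le p\vee q$ in $\Bip(X)$, and let $A_1\subseteq A_2$ be
cuts of $w$ lying in the same box of $b$. Then every set $A$ with
$A_1\subseteq A\subseteq A_2$ is a cut of $h(w)$.
\end{lemma}

\begin{proof}
Let $e\in A$ and $f\notin A$. If $e\in A_1$ or $f\notin A_2$, then
$(e,f)\in w\subseteq h(w)$. Otherwise both points belong to
$A_2\setminus A_1$, and so $(e,f)\in b$. Take a shortest path
$e=g_0,\dots,g_r=f$ with steps in $(w\vee p)\cup(w\vee q)$, and let
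$0<k<r$. If $g_k\in A_1$, then $(g_k,f)\in w$, and we could go from
$g_{k-1}$ directly to $f$. If $g_k\notin A_2$, then $(e,g_k)\in w$, and
we could go from $e$ directly to $g_{k+1}$. So the path stays in
$A_2\setminus A_1$.

Consider a step $(g,g')$, say in $w\vee p$. Let $C$ be a cut of
$w\vee p$ containing $g$ but not $g'$. The set $(C\cup A_1)\cap A_2$
has the same properties, and it lies in a box of $b$. Hence it is a cut
of $b\wedge(w\vee p)$. Thus all steps lie in $h(w)$, and so does
$(e,f)$.
\end{proof}

\begin{theorem}
\label{T_id}
Let $X$ be any set. Let $d,x,y,z,p,q\in\Bip(X)$, put
$b=d\vee y\vee z$, and assume that $x\le b\le p\vee q$. Then, with $h$
as in \eqref{E_h},
\begin{equation}
\label{E_id}
x\le\bigl(x\wedge(y\vee z)\bigr)\vee h(r),
\end{equation}
where
$$
r=\bigl(h(d\vee x)\wedge h(d\vee y)\bigr)\vee
\bigl(h(d\vee x)\wedge h(d\vee z)\bigr).
$$
\end{theorem}

\begin{proof}
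Pulling relations back along the projection $X\times\{0,1\}\to X$ is a
lattice embedding. So we may assume that all blocks of $b$ and of $x$
have at least two elements. Then $x$ is the transitive closure of its
pairs with distinct entries. By Lemma~\ref{L_cut}(iii), it suffices to
show that each cut $A$ of $x$ is a cut of the right-hand side of
\eqref{E_id}. Note that $A$ is a cut of $b$, and that $d\le r\le b$.

\medskip
{\sc Case 1.} {\em No box of $b$ contains both $A$ and a cut of $d$.}
By Lemma~\ref{L_box}(i) and (iii), the set $A$ is a cut of $d$ or of
$y\vee z$. Hence it is a cut of $h(r)$ or of $x\wedge(y\vee z)$.

\medskip
{\sc Case 2.} {\em A box $[S,T]$ contains $A$ and a cut $D$ of $d$.}
Let $C\in[S,T]$ be a cut of $d$, $y$ or $z$. The two sets
$$
D\cup(A\cap C)\quad\text{and}\quad D\cap(A\cup C)
$$
lie between the cuts $D\cap A$ and $D\cup A$ of $d\vee x$. They also
lie between $D\cap C$ and $D\cup C$, which are both cuts of $d\vee y$
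or both cuts of $d\vee z$. By Lemma~\ref{L_hull}, the two sets are cuts
of $r$. Now let $C$ vary. By Lemma~\ref{L_box}(ii), the union of the
sets of the first form is $D\cup A$, and the intersection of those of
the second form is $D\cap A$. So $D\cap A$ and $D\cup A$ are cuts of
$r$. Another application of Lemma~\ref{L_hull} shows that $A$ is a cut
of $h(r)$.
\end{proof}

\begin{corollary}
\label{C_id}
There is an identity in six variables which holds in every $\Bip(X)$
and fails in $\Pi_8$. In particular, there is a finite ortholattice
which does not embed into any $\Bip(X)$, even as a lattice.
\end{corollary}

\begin{proof}
The hypotheses of Theorem~\ref{T_id} hold automatically if we first
replace $d,y,z$ by their meets with $p\vee q$, and then $x$ by its meet
with the resulting $b$. This turns \eqref{E_id} into an identity. In
Example~\ref{E_part} with $n=4$, let $d$, $x$, $y$, $z$ be the atoms
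with the blocks $\{2,3\}$, $\{1,4\}$, $\{1,2\}$, $\{3,4\}$,
respectively. Then $d\vee y\vee z=b$, and the right-hand side of
\eqref{E_id} equals $d$, which is not above $x$. For the last
assertion, add a least and a greatest element to the disjoint union of
$\Pi_8$ and its dual.
\end{proof}

\section{The decidability of the embedding problem for bipartitions}
\label{sec:dec}

In this section we show how to decide whether a finite system of
lattice equations and inequations can be solved in a finite bipartition
lattice. After introducing an unknown for every subterm, we may assume
that the unknowns are $U_1,\dots,U_m$ and that each condition reads
$$
U_k=U_i\vee U_j,\qquad U_k=U_i\wedge U_j,\qquad\text{or}\qquad
U_i\ne U_j.
$$
We fix such a system. The point is that a solution, if there is one,
can be built from the block sizes and the underlining alone.

A {\em frame} is a tuple $(V_1,\dots,V_m)$ of bipartitions of some
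$[n]$ whose blocks are intervals, arranged from left to right. For
$Y\subseteq[n]^m$ it defines bipartitions
$$
V_i^Y=\{(y,y')\in Y\times Y:(y_i,y'_i)\in V_i\}.
$$

\begin{definition}
Given a frame, we call $y\in[n]^m$ {\em admissible} if the following
holds for each equation $U_k=U_i\vee U_j$ or $U_k=U_i\wedge U_j$ of the
system. Here $I$ denotes the block of $V_k$ containing $y_k$.
\begin{itemize}
\item[(a)] For $l\in\{i,j\}$, the block of $V_l$ containing $y_l$ meets
$I$.
\item[(b)] If the equation is a join and $I$ is underlined, then there
are $l,l'\in\{i,j\}$ and $t,t'\in I$ with $(y_l,t)\in V_l$ and
$(t',y_{l'})\in V_{l'}$.
\item[(c)] If the equation is a meet and $I$ is nonunderlined, then
there are $l,l'\in\{i,j\}$ and $t,t'\in I$ with $(y_l,t)\notin V_l$ and
$(t',y_{l'})\notin V_{l'}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{L_frame}
If the system has a solution in a finite bipartition lattice, then
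there is a frame for which $V_1^Y,\dots,V_m^Y$ is a solution, where $Y$
is the set of all admissible tuples.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_m\in\Bip(X)$ be a solution, with $|X|=n$. Choose a
bijection $\pi_i:X\to[n]$ which numbers the blocks of $U_i$ one after
the other, and let $V_i$ be the image of $U_i$. The image of a block
does not depend on the choice of $\pi_i$. We identify $e\in X$ with
$(\pi_1(e),\dots,\pi_m(e))$, so that $V_i^X=U_i$. For $y\in[n]^m$, let
$B_i(y)$ be the block of $U_i$ whose image contains $y_i$. Whether
$(y_i,y'_i)\in V_i$ depends only on $B_i(y)$ and $B_i(y')$.

For two comparable bipartitions, one and the same bijection can be used
\cite[Prop.~6.4]{HK}. Therefore (a) says that $B_l(y)$ meets $B_k(y)$.
Likewise, the conclusion of (b) says that there are $e,e'\in B_k(y)$
with $(y_l,\pi_l(e))\in V_l$ and $(\pi_{l'}(e'),y_{l'})\in V_{l'}$.
Every $y\in X$ satisfies (a). It satisfies (b), because
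$(y,y)\in U_i\vee U_j$ yields a closed path, which must stay in
$B_k(y)$. Passing to complements gives (c). Hence $X\subseteq Y$, and
the inequations remain true over $Y$.

Consider an equation $U_k=U_i\vee U_j$, and put $W=V_i^Y\vee V_j^Y$.
Let $l\in\{i,j\}$ and $(y,y')\in V_l^Y$. By (a), we can replace $y$ and
$y'$ by points of $X$ without changing $B_l$ and $B_k$. Since
$U_l\subseteq U_k$, we obtain $(y,y')\in V_k^Y$. Thus
$W\subseteq V_k^Y$, and $W$ restricts to $U_k$ on $X$. Furthermore,
each $y\in Y$ lies in the same block of $W$ as the points of $B_k(y)$.
This follows from $W\subseteq V_k^Y$ if $B_k(y)$ is nonunderlined, and
from (b) if it is underlined. Therefore $W=V_k^Y$. For meets, apply the
same argument to the complements, using (c).
\end{proof}

\begin{theorem}
\label{T_dec}
There is an algorithm which decides whether a finite system of lattice
equations and inequations has a solution in $\Bip([n])$ for some $n$.
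In particular, one can decide whether a finite lattice embeds into some
$\Bip([n])$, and whether an identity holds in all $\Bip([n])$.
\end{theorem}

\begin{proof}
By the theorem of B\"uchi and Elgot \cite{Buchi,Elgot}, it is decidable
whether a monadic second-order sentence holds in the chain $[n]$ for
some $n$. So it suffices to express the conclusion of
Lemma~\ref{L_frame} by such a sentence.

A frame is encoded by $2m$ subsets of $[n]$: for each $i$, the set of
first elements of the blocks of $V_i$, and the union of its underlined
blocks. We treat a tuple $y$ as $m$ first-order variables. The
relations $V_i$, admissibility, and the inequations are then
first-order expressible.

The successors of $y$ under $V_i^Y$ form a set
$\{z\in Y:z_i\in Z\}$ with $Z\subseteq[n]$. Hence the points reached
from $y$ by paths with steps in $V_i^Y\cup V_j^Y$ form a set
$$
\{z\in Y: z_i\in Z\text{ or }z_j\in Z'\},\qquad Z,Z'\subseteq[n].
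$$
Consequently, $(y,y')\in V_i^Y\vee V_j^Y$ if and only if $y'$ belongs
to every set of this form which contains the successors of $y$ and the
successors of all its own elements. This is a monadic second-order
condition. Meets are expressed in the same way, using complements.
\end{proof}

\section{Products and sums of $L$-chains}
\label{sec:glue}

We now turn to linear orders. Throughout this section $L$ is a fixed
lattice. We describe two operations on order-preserving maps from $L$
to permutohedra, and we examine, pair by pair, whether they respect
joins and meets.

\begin{definition}
An {\em $L$-chain} is a chain $G$ with a least element $s_G$ and a
greatest element $t_G$, together with an order-preserving map
$\varphi:L\to\Per(G)$. An element $w\in L$ {\em inverts} the pair
$(i,j)\in\Delta(G)$ if $(i,j)\in\varphi(w)$, and {\em keeps} it
otherwise. It {\em crosses} $G$ if it inverts $(s_G,t_G)$. The pair
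$(i,j)$ is {\em sound} if the following hold for all $u,v\in L$.
\begin{itemize}
\item[(J)] If $u\vee v$ inverts $(i,j)$, then there is an increasing
path from $i$ to $j$ each step of which is inverted by $u$ or by $v$.
\item[(M)] If $u\wedge v$ keeps $(i,j)$, then there is an increasing
path from $i$ to $j$ each step of which is kept by $u$ or by $v$.
\end{itemize}
By convention, pairs $(i,i)$ are sound and are kept by all $w$.
\end{definition}

Thus $\varphi$ is a lattice homomorphism if and only if all pairs are
sound. To verify that a proposed set $\varphi(w)$ belongs to $\Per(G)$,
one checks the {\em triple condition}: if $i<j<k$ and $w$ treats
$(i,j)$ and $(j,k)$ alike, then it treats $(i,k)$ in the same way.

\begin{definition}
The {\em product} $GH$ of two $L$-chains is obtained from $G+H$ by
identifying $t_G$ and $s_H$ to a single point $m$. Pairs within $G$ or
within $H$ are treated as before. For $i<m<j$, we let $w$ invert
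$(i,j)$ if and only if it inverts both $(i,m)$ and $(m,j)$.
\end{definition}

\begin{lemma}
\label{L_prod}
The product $GH$ is an $L$-chain. If $i<m<j$ and the pairs $(i,m)$ and
$(m,j)$ are sound, then $(i,j)$ is sound.
\end{lemma}

\begin{proof}
The rule is monotone in $w$. We need to check the triple condition only
for $i<m<k$. For $j=m$ it is clear, so let $j<m$, say. If $w$ keeps
$(m,k)$, then it keeps both $(i,k)$ and $(j,k)$. Otherwise it treats
these pairs like $(i,m)$ and $(j,m)$. In both cases the condition
holds.

For (J), concatenate the paths for $(i,m)$ and $(m,j)$. For (M), we may
assume by symmetry that $u\wedge v$ keeps $(i,m)$. Take a path for this
pair, and replace its last point $m$ by $j$.
\end{proof}

\begin{definition}
\label{D_sum}
Let $a\in L$, and let $(G_\nu)_{\nu\in N}$ be a family of $L$-chains,
indexed by an infinite chain $N$, such that only elements $w\ge a$
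cross any $G_\nu$. Place the $G_\nu$ one after the other, and add a new
least and a new greatest point. The $G_\nu$ and the two new one-point
chains are called {\em summands}. We say that $w$ {\em bridges} two
summands $G<H$ if
\begin{itemize}
\item[(i)] $w$ crosses a summand strictly between $G$ and $H$, or
\item[(ii)] $w\ge a$, and infinitely many summands lie between $G$ and
$H$.
\end{itemize}
Pairs within a summand are treated as before. For $i\in G$ and
$j\in H$, we let $w$ invert $(i,j)$ if and only if it inverts
$(i,t_G)$, or bridges $G$ and $H$, or inverts $(s_H,j)$. The result is
the {\em $a$-sum} of the family.
\end{definition}

\begin{lemma}
\label{L_sum}
The $a$-sum is an $L$-chain, and $w$ crosses it if and only if
$w\ge a$.
\end{lemma}

\begin{proof}
Only the triple condition is not immediate. First let $i,j,k$ lie in
three summands $G<H<K$. Observe that $w$ bridges $G$ and $K$ if and
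only if it bridges $G$ and $H$, or crosses $H$, or bridges $H$ and $K$.
If $w$ keeps $(i,j)$ and $(j,k)$, then it keeps $(s_H,j)$ and
$(j,t_H)$, so it does not cross $H$, and it keeps $(i,k)$. If $w$
inverted $(i,j)$ and $(j,k)$ but kept $(i,k)$, then it would have to
invert $(s_H,j)$ and $(j,t_H)$. It would thus cross $H$, a
contradiction.

Next let $i,j\in G$ and $k\in K$, with $G<K$. If $w$ bridges $G$ and
$K$ or inverts $(s_K,k)$, then it inverts both $(i,k)$ and $(j,k)$.
Otherwise it treats these pairs like $(i,t_G)$ and $(j,t_G)$. In both
cases the condition holds. The remaining case is symmetric.
\end{proof}

\begin{lemma}
\label{L_sound}
Let $G<H$ be summands of an $a$-sum which satisfy one of the following
two conditions.
\begin{itemize}
\item[(a)] Finitely many summands $K$ lie strictly between $G$ and $H$,
and $(s_K,t_K)$ is sound for each of them.
\item[(b)] Infinitely many summands lie strictly between $G$ and $H$.
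Whenever $a\le u\vee v$, $a\not\le u$ and $a\not\le v$, one of them,
say $K$, contains an increasing path from $s_K$ to $t_K$ each step of
which is inverted by $u$ or by $v$.
\end{itemize}
If $i\in G$, $j\in H$, and the pairs $(i,t_G)$ and $(s_H,j)$ are sound,
then $(i,j)$ is sound.
\end{lemma}

\begin{proof}
Assume that $u\vee v$ inverts $(i,j)$. If it inverts $(i,t_G)$, take a
path for this pair and replace its last point by $j$. The case of
$(s_H,j)$ is symmetric. So let $u\vee v$ bridge $G$ and $H$; in
particular, $u\vee v\ge a$. If $u$ or $v$ bridges them, then a single
step suffices. Otherwise either of (a) and (b) provides a summand $K$
between $G$ and $H$, and a path $s_K=z_0<\dots<z_r=t_K$ whose steps are
inverted by $u$ or by $v$. We have $r\ge2$, as neither $u$ nor $v$
crosses $K$. By Definition~\ref{D_sum}, the path
$i,z_1,\dots,z_{r-1},j$ is as required by (J).

Assume now that $u\wedge v$ keeps $(i,j)$. Then it keeps $(i,t_G)$ and
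$(s_H,j)$, and these pairs are sound. It remains to connect $t_G$ to
$s_H$. Under (b), we have $u\wedge v\not\ge a$, say $u\not\ge a$. Then
$u$ keeps $(t_G,s_H)$, and one step suffices. Under (a), the element
$u\wedge v$ crosses none of the summands in between, so we can pass
through each of them by soundness. The step from the last point of a
summand to the first point of the next one is kept by all elements of
$L$. This proves (M).
\end{proof}

\section{The universality of the lattice of linear orders}
\label{sec:univ}

This section contains our main result. We construct $L$-chains which
are dense sums of products of copies of each other. Afterwards we
determine all chains $E$ for which $\Per(E)$ contains every countable
lattice. Recall that a complete lattice is {\em algebraic} if each
element is a join of compact elements.

\begin{theorem}
\label{T_univ}
Let $L$ be an algebraic lattice with $0\ne1$. Then there are a chain
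$E$ and a lattice embedding of $L$ into $\Per(E)$ which preserves $0$,
$1$, and arbitrary joins. If $L$ has at most countably many compact
elements, then we may take $E=\Q$.
\end{theorem}

\begin{proof}
Let $L_c$ be the set of nonzero compact elements of $L$.

\medskip
{\sc Step 1.} {\em The construction.} For $a\in L_c$, call a pair
$(b,c)\in L_c\times L_c$ with $a\le b\vee c$ an {\em $a$-colour}.
Choose a nonempty chain $N_a$ without end points whose elements carry
$a$-colours, such that every $a$-colour occurs between any two
elements. It can be built in $\omega$ rounds, each of which inserts
elements of all colours at both ends and between any two old elements.
If $L_c$ is at most countable, then we take $N_a$ countable.

Let $G_a^0$ be the two-point $L$-chain which is crossed exactly by the
elements $w\ge a$. Let $G_a^{n+1}$ be the $a$-sum, indexed by $N_a$, in
which an index of colour $(b,c)$ contributes a copy of the product
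$G_b^nG_c^n$. By induction, $w$ crosses this product if and only if
$w\ge b\vee c$. So the sum is defined, and it is again crossed exactly
by the elements $w\ge a$.

We identify $G_a^0$ with the end points of $G_a^1$. By induction, this
gives inclusions $G_a^n\subseteq G_a^{n+1}$ which preserve the end
points and the treatment of all pairs. Let $G_a$ be the union. Then
$G_a$ is an $L$-chain, and it is itself the $a$-sum of the products
$G_bG_c$, indexed by $N_a$.

\medskip
{\sc Step 2.} {\em All pairs of $G_a$ are sound.} Any two summands of
$G_a$ satisfy condition~(b) of Lemma~\ref{L_sound}. Indeed, let
$a\le u\vee v$, $a\not\le u$ and $a\not\le v$. Since $a$ is compact,
there is an $a$-colour $(b,c)$ with $b\le u$ and $c\le v$. A copy of
$G_bG_c$ lies between the two summands. In it, $u$ crosses the first
factor and $v$ crosses the second, which gives a path with two steps.

We now show by induction on $n$, for all $a$ simultaneously, that each
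pair of points of $G_a^n$ is sound in $G_a$. For $n=0$ this is
Lemma~\ref{L_sound}, applied to the two one-point summands. Assume the
claim for $n$. By Lemma~\ref{L_prod}, every pair of points of
$G_b^nG_c^n$ is then sound in $G_bG_c$. This settles the pairs of
$G_a^{n+1}$ within one summand. The end points of $G_bG_c$ belong to
$G_b^nG_c^n$, so Lemma~\ref{L_sound} settles all other pairs.

\medskip
{\sc Step 3.} {\em The embedding.} Fix $a\in L_c$, and let $E$ be $G_a$
without its end points. By Step~2 and Lemma~\ref{L_sub}(i), we have a
lattice homomorphism $\varphi:L\to\Per(E)$. If $w\not\le w'$, choose
$b\in L_c$ with $b\le w$ and $b\not\le w'$. As $(b,a)$ is an
$a$-colour, $E$ contains a copy of $G_b$. It is crossed by $w$ and not
by $w'$. Hence $\varphi$ is injective.

In our sums, $w$ bridges two summands of $G_a$ if and only if $w\ge a$.
By induction on $n$, the statement that $w$ inverts a given pair of
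distinct points of $G_a^n$ is therefore built, using ``and'' and
``or'', from finitely many statements $w\ge b$ with $b\in L_c$. It
follows that $\varphi$ preserves $0$, $1$, and directed joins, and thus
all joins.

Finally, between any two points of $G_a^n$ there is a point of
$G_a^{n+1}$, again by induction. So $E$ is dense and has no end points.
If $L_c$ is at most countable, then $E$ is countable, and hence
isomorphic to $\Q$.
\end{proof}

\begin{corollary}
\label{C_univ}
Every lattice embeds into $\Per(E)$ for some chain $E$. Every finite or
countable lattice embeds into $\Per(\Q)$.
\end{corollary}

\begin{proof}
Adjoin a new least element, and pass to the lattice of ideals. This
lattice is algebraic, and its compact elements are the principal
ideals.
\end{proof}

\begin{theorem}
\label{T_dich}
For a chain $E$, the following are equivalent:
\begin{itemize}
\item[(i)] $E$ contains a copy of $\Q$;
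\item[(ii)] every countable lattice embeds into $\Per(E)$;
\item[(iii)] $\Per(E)$ has a simple sublattice with more than two
elements.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{C_univ} and Lemma~\ref{L_sub}(ii) show that (i) implies
(ii), and (ii) implies (iii) since $\Pi_3$ is simple. Let $M$ be a
sublattice as in (iii). It is not distributive. Restriction to a convex
set $J\subseteq E$ is either injective or constant on $M$. In the first
case we call $J$ {\em faithful}. A faithful set contains a faithful
closed interval, and singletons are not faithful.

If $J_1+J_2$ is faithful, then so is $J_1$ or $J_2$. For otherwise all
members of $M$ agree on $J_1$ and on $J_2$. An increasing path has at
most one step from $J_1$ to $J_2$. Hence, on $J_1+J_2$, the joins and
meets of $M$ would be unions and intersections, and $M$ would be
distributive.

Let $[e,f]$ be faithful. The points $g\in[e,f]$ for which $[e,g]$ is
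not faithful form an initial segment, and this segment is not faithful.
So the rest of $[e,f]$ contains a faithful interval $[e',f']$. Then
$[e,e']$ and $[e',f']\setminus\{e'\}$ are disjoint and faithful.
Repeating the argument, we find inside any faithful set three faithful
sets $J_1<J_2<J_3$. Select a point of $J_2$, and continue in the same
way inside $J_1$ and inside $J_3$. The selected points form a copy of
$\Q$.
\end{proof}

\begin{remark}
Reversal of linear orders makes $\Per(E)$ an ortholattice. Our
construction does not respect this operation, and we do not know
whether every ortholattice embeds into some $\Per(E)$ as an
ortholattice.
\end{remark}

\section{Shuffles of infinite chains}
\label{sec:shuffle}

This section provides the tool that we need for finding identities in
infinite permutohedra. Let $C=C_1+\dots+C_k$ be a finite sum of
arbitrary chains. A {\em shuffle} is an element of $\Per(C)$ containing
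no pair with both entries in the same $C_l$. The shuffles form an
interval of $\Per(C)$, which we call a {\em shuffle lattice}. (Closely
related lattices are studied by Gouveia and Santocanale \cite{GS}.) The
identities of finite permutohedra hold in shuffle lattices up to an
application of the polynomial \eqref{E_h}.

\begin{proposition}
\label{P_shuffle}
Let $\sigma\le\tau$ be an identity which holds in all finite
permutohedra. If $b,p,q,x_1,\dots,x_m$ are shuffles with
$x_n\le b\le p\vee q$ for all $n$, then
$$
\sigma(x_1,\dots,x_m)\le\tau\bigl(h(x_1),\dots,h(x_m)\bigr).
$$
\end{proposition}

The proof needs some notation and four lemmas. Every shuffle $w$ is
{\em monotone} in the following sense: if $(i,j)\in w$, then we may
increase $i$ and decrease $j$ within their chains $C_l$ without leaving
$w$.

Fix decompositions $C_l=C_l^-+C_l^+$. The nonempty sets $C_l^-$ are
called {\em lower halves}, and the nonempty sets $C_l^+$ {\em upper
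halves}. The halves form a finite chain $F$, ordered as in $C$. The
word ``between'' will always mean strictly between in $F$. A {\em tail}
of a lower half is a nonempty final segment of it, and a tail of an
upper half is a nonempty initial segment of it. Reversing $C$
interchanges lower and upper halves; this is the symmetry to which we
refer below.

For a shuffle $w$ and halves $\alpha,\beta$, write
$\alpha\prec_w\beta$ if some tail of $\alpha$ entirely precedes some
tail of $\beta$ in the linear order $\prec_w$. Write
$\alpha\sim_w\beta$ if neither $\alpha\prec_w\beta$ nor
$\beta\prec_w\alpha$, and let $\preceq_w$ mean $\prec_w$ or $\sim_w$.
Associate to a lower half the initial segment of $(C,\prec_w)$ which it
generates, and to an upper half the segment of all points preceding it.
Then $\alpha\prec_w\beta$ holds precisely if the segment of $\alpha$ is
properly contained in that of $\beta$, or if the segments agree,
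$\alpha$ is lower and $\beta$ is upper. Hence $\preceq_w$ is a total
preorder, and $\sim_w$ only relates halves of the same kind. For
$\alpha<\beta$ we have
\begin{align*}
\beta\prec_w\alpha&\iff
\text{$w$ contains $\alpha'\times\beta'$ for some tails
$\alpha'\subseteq\alpha$, $\beta'\subseteq\beta$},\\
\beta\preceq_w\alpha&\iff
\text{$w$ meets $\alpha'\times\beta'$ for all tails
$\alpha'\subseteq\alpha$, $\beta'\subseteq\beta$}.
\end{align*}
Both properties persist when $w$ grows.

\begin{definition}
For $\alpha<\beta$ in $F$, the {\em arc} $\arc\alpha\beta$ is the set
of all pairs $(\gamma,\delta)$ with $\alpha\le\gamma<\delta\le\beta$
such that $\gamma$ equals $\alpha$ or is upper, and $\delta$ equals
$\beta$ or is lower. Its pairs other than $(\alpha,\beta)$ are called
{\em inner}. A shuffle $w$ {\em carries} $\arc\alpha\beta$ if
$\beta\preceq_w\alpha$, and $\delta\prec_w\gamma$ for all inner pairs
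$(\gamma,\delta)$.
\end{definition}

The arc is an element of $\Per(F)$: it is the inversion set obtained by
moving $\beta$ and the lower halves between $\alpha$ and $\beta$ to the
front of the interval $[\alpha,\beta]$. The definition gives
\begin{equation}
\label{E_conc}
\arc\alpha\beta\subseteq\arc\alpha\gamma\vee\arc\gamma\beta
\qquad\text{for }\alpha<\gamma<\beta.
\end{equation}
Arcs are the join-irreducible elements of one of Reading's Cambrian
lattices \cite{Reading}, in the description of \cite{SW13}. For finite
$C$ the next two lemmas are well known in that context. The new feature
is the presence of ties $\alpha\sim_w\beta$.

\begin{lemma}
\label{L_meet}
If $u$ and $v$ carry $\arc\alpha\beta$, then so does $u\wedge v$. If,
in addition, $\beta\prec_u\alpha$ and $\beta\prec_v\alpha$, then
$\beta\prec_{u\wedge v}\alpha$.
\end{lemma}

\begin{proof}
For $i\in\alpha$ and $j\in\beta$, split the interval $[i,j]$ of $C$
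into two sets. Let $A$ consist of the points $z\ge i$ of $\alpha$ and
the upper halves between $\alpha$ and $\beta$, and let $B$ consist of
all other points. Then $R(i,j)=(A\times B)\cap\Delta(C)$ belongs to
$\Per(C)$. Applying monotonicity to the inner pairs, we find tails
$\alpha'$ and $\beta'$ such that each
$(i,j)\in(\alpha'\times\beta')\cap u\cap v$ satisfies
$R(i,j)\subseteq u\cap v$, and hence
\begin{equation}
\label{E_R}
R(i,j)\subseteq u\wedge v.
\end{equation}
Since $(i,j)\in R(i,j)$, this proves the second assertion.

Any product of tails of $\alpha$ and $\beta$ contains pairs
$(i_1,j_1)\in u$ and $(i_2,j_2)\in v$. It thus contains the pair
$(\max(i_1,i_2),\min(j_1,j_2))$ of $u\cap v$. So \eqref{E_R} holds for
pairs $(i,j)$ taken from arbitrarily small tails. This gives
$\beta\preceq_{u\wedge v}\alpha$. It also gives
$\gamma\times\delta\subseteq u\wedge v$ for each inner pair with
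$\gamma$ upper and $\delta$ lower. In any other inner pair, either
$\gamma=\alpha$ is lower or $\delta=\beta$ is upper, and a single set
$R(i,j)$ already contains a product of tails of $\gamma$ and $\delta$.
\end{proof}

\begin{lemma}
\label{L_join}
If $u\vee v$ carries $\arc\alpha\beta$, then there are halves
$\alpha=\gamma_0<\dots<\gamma_r=\beta$ such that each
$\arc{\gamma_n}{\gamma_{n+1}}$ is carried by $u$ or by $v$.
\end{lemma}

\begin{proof}
We use induction on the number of halves between $\alpha$ and $\beta$.
Put $w=u\vee v$, and call such a half $\gamma$ a {\em stop} if
$\beta\preceq_w\gamma\preceq_w\alpha$.

\medskip
{\sc Case 1.} {\em There is a stop.} By symmetry, we may assume that
there is a lower stop. Let $\gamma$ be the last one. Then $w$ carries
$\arc\alpha\gamma$, which consists of inner pairs of
$\arc\alpha\beta$. A lower half $\delta$ between $\gamma$ and $\beta$
satisfies $\delta\prec_w\alpha$ and is not a stop, whence
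$\delta\prec_w\beta\preceq_w\gamma$. So $w$ carries $\arc\gamma\beta$
as well, and the induction hypothesis applies to both arcs.

\medskip
{\sc Case 2.} {\em There is no stop.} Then $\delta\prec_w\beta$ for all
lower halves $\delta$ between $\alpha$ and $\beta$, and
$\alpha\prec_w\gamma$ for all upper halves $\gamma$ between them. Take
$i$ and $j$ from sufficiently small tails of $\alpha$ and $\beta$. Then
all points of these lower halves precede $j$ in $\prec_w$, and all
points of these upper halves follow $i$. As $w$ is a shuffle, there is
no point $z$ with $(i,z)\in w$ and $(z,j)\in w$. Thus $(i,j)\in w$
implies $(i,j)\in u\cup v$.

Since the tails of a half are nested, it follows that one of $u$ and
$v$, say $u$, meets all products of tails of $\alpha$ and $\beta$.
Using $u\subseteq w$, we obtain
$$
\delta\prec_u\beta\preceq_u\alpha\prec_u\gamma
$$
for all $\delta$ and $\gamma$ as above. Hence $u$ carries
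$\arc\alpha\beta$.
\end{proof}

We may apply Lemma~\ref{L_join} to $F$ itself, viewed as a sum of
one-point chains, each of which is a half of its given kind. There are
no ties between distinct halves then, and we obtain the following
finite version.

\begin{corollary}
\label{C_join}
If $y,z\in\Per(F)$ and $\arc\alpha\beta\subseteq y\vee z$, then there
are halves $\alpha=\gamma_0<\dots<\gamma_r=\beta$ such that each
$\arc{\gamma_n}{\gamma_{n+1}}$ is contained in $y$ or in $z$.
\end{corollary}

Next we break the ties, with the help of the shuffle $b$. For $w\le b$,
let
$$
w^\circ=\{(\alpha,\beta)\in\Delta(F):\ \beta\prec_w\alpha,
\text{ or both }\alpha\sim_w\beta\text{ and }\alpha\sim_b\beta\}.
$$
Within a class of $\sim_w$, the relation $\alpha<\beta$ implies
$\beta\preceq_b\alpha$, so $\sim_b$ divides the class into intervals.
List the classes according to $\prec_w$. Within each class, list these
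intervals in the order of $F$, but reverse each of them. The resulting
linear order has the inversion set $w^\circ$. Thus $w^\circ\in\Per(F)$.
Clearly the map $w\mapsto w^\circ$ is order-preserving.

\begin{lemma}
\label{L_circ}
Let $u,v\le b$. If $\arc\alpha\beta\subseteq u^\circ\cap v^\circ$, then
$\arc\alpha\beta\subseteq(u\wedge v)^\circ$.
\end{lemma}

\begin{proof}
Again we use induction on the number of halves between $\alpha$ and
$\beta$. Assume first that the two halves of some inner pair are
related by $\sim_b$. They are of the same kind, so by symmetry we may
assume that the pair is $(\alpha,\delta)$, with $\delta<\beta$ lower.
Then also $\alpha\sim_u\delta$ and $\alpha\sim_v\delta$. Each pair of
$\arc\delta\beta$ either lies in $\arc\alpha\beta$, or has the form
$(\delta,\delta')$ with $(\alpha,\delta')\in\arc\alpha\beta$. Since
$\alpha$ and $\delta$ are tied in $u$, $v$ and $b$, we obtain
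$\arc\delta\beta\subseteq u^\circ\cap v^\circ$. Moreover,
$\arc\alpha\delta\subseteq\arc\alpha\beta$. The induction hypothesis
and \eqref{E_conc} give the claim.

Otherwise $u$ and $v$ carry $\arc\alpha\beta$, and so does $u\wedge v$
by Lemma~\ref{L_meet}. Only the pair $(\alpha,\beta)$ remains to be
considered. If $\alpha\sim_b\beta$, then it lies in
$(u\wedge v)^\circ$. If not, then $\beta\prec_u\alpha$ and
$\beta\prec_v\alpha$, and the second part of Lemma~\ref{L_meet}
applies.
\end{proof}

\begin{lemma}
\label{L_h}
If $x\le b\le p\vee q$ and $x$ carries $\arc\alpha\beta$, then
$\arc\alpha\beta\subseteq h(x)^\circ$.
\end{lemma}

\begin{proof}
Since $x\le h(x)\le b$, there is nothing to prove unless
$\alpha\sim_x\beta$ and $\beta\prec_b\alpha$. In that case we must show
$\beta\prec_{h(x)}\alpha$. By symmetry, let $\alpha$ and $\beta$ be
lower halves. Choose $i\in\alpha$ so large that
$\{i\}\times\beta\subseteq b$, and $\{i\}\times\delta\subseteq x$ for
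all lower halves $\delta$ between $\alpha$ and $\beta$. For the upper
halves $\gamma$ between them we have $\gamma\times\beta\subseteq x$.

Let $j\in\beta$. There is a path from $i$ to $j$ with steps in
$p\cup q$. As $p\vee q$ is a shuffle, all other points of the path lie
in halves between $\alpha$ and $\beta$. So some step starts at $i$ or
in one of the halves $\delta$, and ends at $j$ or in one of the halves
$\gamma$. Hence $(i,j)$ belongs to $x\vee p$ or to $x\vee q$. By
monotonicity, one of these two shuffles, say $x\vee p$, contains all of
$\{i\}\times\beta$. Then $\beta\prec_{x\vee p}\alpha$. Now apply the
second part of Lemma~\ref{L_meet} to $b$ and $x\vee p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_shuffle}]
Write $\mathbf x=(x_1,\dots,x_m)$ and
$\mathbf h=(h(x_1),\dots,h(x_m))$. Put $w=\sigma(\mathbf x)$, and let
$(i,j)\in w$, with $i\in C_l$ and $j\in C_r$. We choose the halves by
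$$
C_r^-=\{z\in C_r:z\le j\},\qquad
C_n^-=\{z\in C_n:z\prec_w i\}\quad\text{for }n\ne r.
$$
Let $\mathbf y=(h(x_1)^\circ,\dots,h(x_m)^\circ)$. For every term
$\rho$ and all $\alpha<\beta$ we claim that
\begin{align}
\label{E_one}
\rho(\mathbf x)\text{ carries }\arc\alpha\beta
&\quad\Longrightarrow\quad\arc\alpha\beta\subseteq\rho(\mathbf y),\\
\label{E_two}
\arc\alpha\beta\subseteq\rho(\mathbf y)
&\quad\Longrightarrow\quad
\arc\alpha\beta\subseteq\rho(\mathbf h)^\circ.
\end{align}
Both implications follow by induction on $\rho$. For a variable,
\eqref{E_one} is Lemma~\ref{L_h}. It passes to meets because arcs
belong to $\Per(F)$, and to joins by Lemma~\ref{L_join} and
\eqref{E_conc}. For a variable, \eqref{E_two} is trivial. It passes to
meets by Lemma~\ref{L_circ}, and to joins by Corollary~\ref{C_join} and
\eqref{E_conc}.

Now take $\alpha=C_l^+$, whose least element is $i$, and
$\beta=C_r^-$, whose greatest element is $j$. For
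$(\gamma,\delta)\in\arc\alpha\beta$, all points of $\delta$ precede $i$
in $\prec_w$, and no point of $\gamma$ does. Hence $w$ carries
$\arc\alpha\beta$. As $\sigma(\mathbf y)\subseteq\tau(\mathbf y)$ in
the finite permutohedron $\Per(F)$, we obtain
$(\alpha,\beta)\in\tau(\mathbf h)^\circ$. The halves $\alpha$ and
$\beta$ are of different kinds, so they are not tied. Therefore
$\tau(\mathbf h)$ contains a product of tails of $\alpha$ and $\beta$,
and with it the pair $(i,j)$.
\end{proof}

\begin{corollary}
\label{C_shuffle}
There is a nontrivial identity which holds in all shuffle lattices.
\end{corollary}

\begin{proof}
Take $\sigma\le\tau$ from Theorem~\ref{T_SW}. The conclusion of
Proposition~\ref{P_shuffle} becomes an identity once we replace $b$ by
$b\wedge(p\vee q)$ and each $x_n$ by $x_n\wedge b\wedge(p\vee q)$. By
Theorem~\ref{T_Sachs}, $\sigma\le\tau$ fails in some $\Pi_N$. By
Example~\ref{E_part}, the new identity fails in $\Pi_{2N}$.
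\end{proof}

\section{Permutohedra with and without identities}
\label{sec:class}

In this last section we classify the chains $E$ for which $\Per(E)$
satisfies a nontrivial identity. One direction comes from a
well-founded variant of the construction in Section~\ref{sec:univ}. The
other combines Corollary~\ref{C_shuffle} with a Hausdorff-style
induction on chains.

We use two facts on free lattices, both due to Whitman
\cite{Whitman41}. If a generator lies below $u\vee v$, then it lies
below $u$ or below $v$. If $b\wedge c$ lies below $u\vee v$, but
neither below $u$ nor below $v$, then $b\le u\vee v$ or $c\le u\vee v$.

\begin{proposition}
\label{P_ord}
Every nontrivial identity fails in $\Per(\omega^n)$ for some $n$.
\end{proposition}

\begin{proof}
Let $L$ be the free lattice on the variables of the identity. By
induction on a term representing $a\in L$, we construct an $L$-chain
$G_a$ with three properties: it is well ordered of type less than
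$\omega^\omega$, all its pairs are sound, and it is crossed exactly by
the elements $w\ge a$.

If $a$ is a generator, then two points suffice, by the first fact
above. If $a=b\vee c$, we take $G_bG_c$ and use Lemma~\ref{L_prod}. If
$a=b\wedge c$, we take the $a$-sum of the sequence
$G_b,G_c,G_b,G_c,\dots$ of type $\omega$. Its order type is again less
than $\omega^\omega$. Two summands with finitely many others between
them satisfy condition~(a) of Lemma~\ref{L_sound}. Any other two
satisfy condition~(b), by the second fact above and the soundness of
the pairs of $G_b$ and $G_c$. So all pairs are sound.

If $\sigma\not\le\tau$ in $L$, then $\sigma$ crosses $G_\sigma$ and
$\tau$ does not. Thus $\sigma\le\tau$ fails in $\Per(G_\sigma)$, which
embeds into some $\Per(\omega^n)$ by Lemma~\ref{L_sub}(ii).
\end{proof}

The following observation on products of lattice varieties is standard.

\begin{lemma}
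\label{L_malcev}
Let two nontrivial identities be given. There is a nontrivial identity
which holds in every lattice $L$ admitting a homomorphism whose image
satisfies the first identity and whose fibres satisfy the second.
\end{lemma}

\begin{proof}
Let the first identity be $\sigma\le\tau$, and put
$\lambda=\sigma\wedge\tau$. Write the second identity in new variables
$y_n$, and replace each $y_n$ by $(y_n\vee\lambda)\wedge\sigma$. The
resulting identity holds in $L$, since the interval between the values
of $\lambda$ and $\sigma$ lies in one fibre.

Choose a lattice $M$ with an evaluation for which $\lambda<\sigma$, and
a lattice $M'$ with $0$ and $1$ which violates the second identity.
Lattices have the amalgamation property \cite{Jonsson56}, so some
lattice contains both $M$ and $M'$, with $\lambda$ and $\sigma$
identified with the $0$ and the $1$ of $M'$. The new identity fails
there.
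\end{proof}

\begin{theorem}
\label{T_class}
Let $E$ be a chain. The lattice $\Per(E)$ satisfies a nontrivial
identity if and only if there is a positive integer $n$ such that $E$
contains neither a copy of $\omega^n$ nor a copy of its reverse.
\end{theorem}

\begin{proof}
If there is no such $n$, then $\Per(E)$ contains every
$\Per(\omega^n)$ by Lemma~\ref{L_sub}, and Proposition~\ref{P_ord}
applies.

For the converse, let $\mathcal F_0$ be the class of finite chains. Let
$\mathcal F_{n+1}$ consist of the finite sums $E_1+\dots+E_k$ in which
every closed interval of every $E_l$ belongs to $\mathcal F_n$. Each of
these classes contains the finite chains, and is closed under finite
sums and under passage to convex subsets. It suffices to prove the
following two statements, which we do by induction on $n$.

\medskip
{\sc Step 1.} {\em The lattices $\Per(E)$ with $E\in\mathcal F_n$
satisfy a common nontrivial identity.} For $n=0$ this is
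Theorem~\ref{T_SW}. Let $E=E_1+\dots+E_k$ be as in the definition of
$\mathcal F_{n+1}$. Restriction embeds $\Per(E_l)$ into the product of
the permutohedra on its closed intervals, so $\Per(E_l)$ satisfies the
identity found for $\mathcal F_n$. Consider the homomorphism
$$
\Per(E)\longrightarrow\Per(E_1)\times\dots\times\Per(E_k).
$$
A fibre consists of the linear orders which induce prescribed orders
$C_1,\dots,C_k$ on $E_1,\dots,E_k$. Two such orders are compared by
their inversions between different parts. Hence the fibre is isomorphic
to the shuffle lattice of $C_1+\dots+C_k$. We conclude by
Corollary~\ref{C_shuffle} and Lemma~\ref{L_malcev}.

\medskip
{\sc Step 2.} {\em If $E\notin\mathcal F_n$, then there are
$r,r'\ge0$ with $r+r'=n+1$ such that $E$ contains $\omega^r$ and the
reverse of $\omega^{r'}$.} For $n=0$ this says that an infinite chain
contains a strictly monotone sequence. Let $E\notin\mathcal F_{n+1}$.
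Call two points equivalent if the closed interval between them belongs
to $\mathcal F_n$. The classes are convex, and there are infinitely
many of them. So there is a strictly monotone sequence $i_0,i_1,\dots$
of inequivalent points, which we may assume to be increasing. The
disjoint intervals $[i_{2k},i_{2k+1}]$ do not belong to $\mathcal F_n$.
For infinitely many of them, the induction hypothesis gives the same
pair $(r,r')$. Then $E$ contains $\omega^{r+1}$ and the reverse of
$\omega^{r'}$.

\medskip
By Step~2, a chain which contains neither $\omega^n$ nor its reverse
belongs to $\mathcal F_{2n}$. By Step~1, its permutohedron satisfies a
nontrivial identity.
\end{proof}

\end{document}
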